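# A short game proof of the 7/2 bound for circular edge-colourings of cubic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Král', Máčajová, Mazák and Sereni proved that a cubic graph has circular chromatic index at most 7/2 if it has a 2-factor with no cycle of length 3 or 5. We give a short, self-contained proof. It replaces their decomposition into compatible trails by a strategy for a two-player game on a single cycle.

## 1. Introduction

Graphs are finite and may have parallel edges, but no loops. Call two colours in $\mathbb Z_7$ *compatible* if their difference is not $0$ or $\pm1$. A *$(7,2)$-edge-colouring* gives each edge a colour in $\mathbb Z_7$ so that adjacent edges have compatible colours. A graph $G$ with such a colouring has circular chromatic index $\chi'_c(G)\le 7/2$.

### Previous results

Afshani et al. [1] proved that $\chi'_c(G)\le 11/3$ for every bridgeless cubic graph $G$. The Petersen graph attains this bound. Kaiser, Král' and Škrekovski [3] proved that $\chi'_c(G)\le 7/2$ if $G$ also has girth at least 14. Král', Máčajová, Mazák and Sereni [4] lowered 14 to the optimal value 6 by proving the following theorem.

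**Theorem 1** ([4, Theorem 4]). *Every cubic graph with a 2-factor containing no cycle of length 3 or 5 has circular chromatic index at most $7/2$.*

They deduced the same bound for all subcubic graphs of odd-girth at least 7. I know of no proof of Theorem 1 other than theirs.

Their proof colours the perfect matching complementary to the 2-factor with 0 and 1, so that the pattern 0011 appears around every odd cycle of the 2-factor. Such a colouring extends easily to the whole graph, and the difficulty lies in finding it. To do so, they contract the 2-factor and decompose the resulting multigraph into open trails, with three transitions of a prescribed form at each vertex of odd degree. The decomposition requires an induction over maps with loops and half-edges. That induction rests on two case analyses of the loops at a vertex, one for degree 7 and one for larger odd degrees, each with six main cases.

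### What is new

The contribution of this paper is a simpler way to colour the matching. We show that one player can force the pattern 0011 on an odd cycle of length at least 7, even against an opponent who may pass (Lemma 3). We then colour the matching one edge at a time, treating the far end of each edge as a move of the opponent (Lemma 4).

These two lemmas replace all of Section 2 of [4]. No contraction, trail decomposition or analysis of loops is needed, and chords get no special treatment. The only case check is the short strategy in Lemma 3. The target pattern 0011 and the final extension to the 2-factor are taken from [4], and the extension is verified again below.

The argument never uses that the matching is perfect, so we prove Theorem 1 in the following form. Here $G-M$ denotes $G$ with the edges of $M$ deleted.

**Theorem 2.** *Let $M$ be a matching in a graph $G$. If $G-M$ has maximum degree at most 2 and no cycle of length 3 or 5, then $G$ has a $(7,2)$-edge-colouring.*

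Theorem 1 is the case where $M$ is the complement of the given 2-factor. The proof of Theorem 2 uses no outside results.

## 2. The game

The *board* is a cycle of $\ell$ cells, all blank at first. Two players, Breaker (he) and Maker (she), take turns, starting with Breaker. A move consists of writing either digit, 0 or 1, in a blank cell. Breaker may pass on any turn, including the first, but Maker may not.

Maker wins as soon as four consecutive cells read `0011` in either direction, no matter who wrote the digits. She loses if the board fills up without this happening. (Pattern-forming games of this general kind are well known. Examples are Order and Chaos and the domino games of [2].)

**Lemma 3.** *If $\ell\ge7$ is odd, then Maker has a winning strategy.*

*Proof.* We write `·` for a blank cell. Call a word *winning* if Maker can force a win whenever the word appears on consecutive cells at her turn. The rules are unchanged by reversing the board or exchanging 0 and 1, so we consider all words up to these symmetries.

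A *threat* is `0011` with one digit replaced by a blank. Every threat is winning. So if Breaker faces a threat, he must *block* it by writing the wrong digit in its blank cell. The following words are also winning.

* **(A)** `00···`, `0··1·` and `·0·1·`. Maker makes `00·1·`. Breaker must block, giving `0001·`, which contains the threat `001·`.
* **(B)** `·01····` and `0·1····`. Maker makes `·011···` or `0·11···`, respectively. Breaker must block in the leftmost blank. This leaves `11···`, which is winning by (A).
* **(C)** `·0·10·`. Maker makes `·0110·`. Breaker cannot block both `·011` and `110·`.

Now we play from the empty board. If Breaker begins with a pass, Maker makes any move. Whether he passes or not, we reach a turn of Maker at which one or two cells are filled and at least five are blank.

If two adjacent cells are filled, the board contains `00···` or `·01····`, and Maker wins by (A) or (B). Otherwise some filled cell has a blank on one side and three blanks on the other, so the board contains `·0···`. Maker turns this into `·0·1·`. At most one cell outside these five is filled.

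By (A), Breaker must now write in one of these five cells. Four of his six options, namely `00·1·`, `·001·`, `·011·` and `·0·11`, contain a threat. The other two, `10·1·` and `·0·10`, are symmetric. So assume that he makes `·0·10`, and look at the next cell to the right.

If that cell is blank, Maker wins by (C). If it holds 0, she has the threat `·100`. If it holds 1, then it is the only filled cell outside the five, so the whole board is `0·101` followed by $\ell-5$ blanks. Reading around the cycle, we find `1··0·` if $\ell=7$, and `····0·1` if $\ell\ge9$. These are winning by (A) and (B), respectively. ∎

## 3. Playing on all the cycles at once

**Lemma 4.** *Let $M$ be a matching in a graph $G$, and let $\mathcal C$ be a family of vertex-disjoint odd cycles of $G$, each of length at least 7. The vertices of $G$ can be labelled 0 and 1 so that the two ends of every edge of $M$ have the same label, and every cycle in $\mathcal C$ has four consecutive vertices labelled $0,0,1,1$.*

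*Proof.* Start with all vertices blank. Regard each cycle in $\mathcal C$ as a separate board, whose cells are its vertices, on which Maker follows a winning strategy. Call a board *open* if she has not yet won on it. While some board is open, perform the following round.

1. If the previous round ended with a move of Breaker on a board that is still open, let $C$ be that board. Otherwise let $C$ be any open board, and record a pass by Breaker on $C$.
2. Maker makes her move on $C$, writing a digit at a blank vertex $u$.
3. If $M$ has an edge $uv$, write the same digit at $v$. If $v$ lies on an open board, possibly $C$ itself, record this as a move of Breaker on that board.

Between rounds, the two ends of each edge of $M$ are both blank or carry the same digit. So the vertex $v$ in step 3 is indeed blank.

The turns also alternate correctly. After step 1, it is Maker's turn on $C$ and Breaker's turn on every other open board. After step 2, it is Breaker's turn on every open board. Hence his move in step 3 is legal, and if that board stays open, Maker answers in the next round.

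Thus each board carries a legal play in which Maker follows her winning strategy. In particular, an open board is never full, and step 2 is always possible. Each round fills at least one vertex, so the process stops, and then Maker has won on every board. Label the remaining blank vertices 0. ∎

## 4. The edge-colouring

*Proof of Theorem 2.* The components of $G-M$ are paths, even cycles, and odd cycles of length at least 7. Apply Lemma 4 to the odd cycles, and colour each edge of $M$ with the common label of its ends.

Colour the edges of each path and each even cycle of $G-M$ alternately 3 and 5. Write each odd cycle as $v_1v_2\dots v_\ell$, where $v_1,v_2,v_3,v_4$ have labels $0,0,1,1$. Give its edges $v_1v_2,\ v_2v_3,\ \dots,\ v_\ell v_1$ the colours

$$2,\ 4,\ 6,\ 3,\ 5,\ 3,\ 5,\ \dots,\ 3,\ 5,$$

which is possible because $\ell-3$ is even. The edges at $v_1,v_2,v_3,v_4$ receive distinct colours from

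$$\{0,2,5\},\qquad \{0,2,4\},\qquad \{1,4,6\},\qquad \{1,3,6\},$$

respectively. At every other vertex, the edges receive distinct colours from $\{0,3,5\}$ or from $\{1,3,5\}$. In each of these six sets, the colours are pairwise compatible. ∎

This completes the proof of Theorem 1.

## 5. Subcubic graphs

For completeness, we also derive the consequence stated in the abstract of [4]. It includes the case of cubic graphs of girth at least 6. We use the doubling argument of [1, Section 2] and Petersen's theorem [5] in the following form: *every cubic graph with at most two bridges has a perfect matching.*

**Corollary 5** ([4, Corollary 6]). *Every graph $G$ with maximum degree at most 3 and no cycle of length 3 or 5 has a $(7,2)$-edge-colouring.*

*Proof.* We use induction on the number of edges. We may assume that $G$ is connected and has an edge.

Suppose that $G$ has a bridge $e$, and colour $G-e$ by induction. At each end of $e$, some colour is compatible with all the colours already present. Indeed, up to adding a constant modulo 7, those colours form a subset of $\{0,2\}$ or of $\{0,3\}$, and 5 is compatible with 0, 2 and 3. Add a constant to all colours in one component of $G-e$ so that the same colour is available at both ends of $e$. Give $e$ that colour.

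Now suppose that $G$ is bridgeless, so that all degrees are 2 or 3. Take two copies of $G$ and join each vertex of degree 2 to its twin. The result is cubic. It has at most one bridge, since only a joining edge can be a bridge, and only if there is no other joining edge. So it has a perfect matching. The edges of this matching inside the first copy form a matching $M$ of $G$ that covers every vertex of degree 3. Hence $G-M$ has maximum degree at most 2, and Theorem 2 applies. ∎
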